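\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Wrapping Numbers and Satellite Knots]{Wrapping Numbers and the Crossing Number of Satellite Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is conjectured that a satellite knot with wrapping number $\omega$ has at least $\omega^2$ times as many crossings as its companion. Using the colored Jones polynomial, we prove this for every pattern and every adequate companion, apart from a set of framings whose size is bounded in terms of the pattern alone. For untwisted satellites the inequality holds for all adequate companions up to an additive constant depending only on the pattern.
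\end{abstract}

\maketitle

\section{Introduction}

A pattern is a knot $P$ in the solid torus, and its wrapping number $\omega$ is the least number of points in which a meridian disc meets it. For a knot $K$ and an integer $f$, the satellite $P(K,f)$ is the image of $P$ when the solid torus is tied into $K$ with framing $f$. In the obvious diagram of the satellite each crossing of $K$ becomes $\omega^2$ crossings. The strong form of the satellite crossing number conjecture (see \cite[Problem 1.67]{ki} and \cite{la2}) says that
\begin{equation}\label{conj}
c(P(K,f))\geq \omega^2 c(K).
\end{equation}
In~\cite{la1} Marc Lackenby proved this with $10^{-13}$ in place of $\omega^2$. In~\cite{fh} Michael Freedman and Zheng-Xu He gave a bound in terms of the winding number and the genus of $K$, and in~\cite{ke} Sam Ketchell gave a general bound involving $\omega$.

More is known when $K$ is adequate in the sense of~\cite{lt}, as all alternating knots are. Bounds for cables and certain other patterns were found by Richard Stong~\cite{sg} and Alexander Stoimenow~\cite{st}. The colored Jones polynomial was applied to Whitehead doubles by Efstratia Kalfagianni and Christine Lee~\cite{kl}, and to Mazur doubles by Kenneth Baker, Kimihiko Motegi and Toshie Takata~\cite{bmt}. For a general pattern there are two obstacles. First, the term of the Jones polynomial which sees $\omega$ parallel copies of $K$ may have coefficient zero. Jim Hoste and J\'ozef Przytycki conjectured in~\cite{hp} that this never happens, but in~\cite{r} Qiuyu Ren gave a counterexample and asked whether higher colors repair the conjecture. Second, even a nonzero term may be cancelled by the others.

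We will deal with both obstacles and obtain the following theorem. Here $c_+(K)$ and $c_-(K)$ are the numbers of positive and negative crossings in an adequate diagram of $K$, so that $c(K)=c_+(K)+c_-(K)$.

\begin{theorem}\label{main}
Let $P$ be any pattern, with wrapping number $\omega$. There is an integer $N$, depending only on $P$, such that
$$c(P(K,f))\geq \omega^2 c(K)$$
for every adequate knot $K$ and every $f$ which differs by more than $N$ from both $2c_+(K)$ and $-2c_-(K)$.

Furthermore, there is a constant $C$, depending only on $P$, such that $c(P(K,0))\geq \omega^2c(K)-C$ for every adequate knot $K$.
\end{theorem}

For example, the untwisted satellite satisfies \eqref{conj} as soon as $K$ has more than $N/2$ crossings of each sign. With the blackboard framing $f=c_+(K)-c_-(K)$, it holds for all but finitely many adequate knots. In that framing the obvious diagram has $\omega^2c(K)$ crossings plus a constant, so the factor $\omega^2$ is best possible for every pattern. Theorem~\ref{main} does fall short of the whole conjecture for adequate companions. It leaves out up to $4N+2$ framings of each companion, and we do not estimate $N$.

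The closest earlier result is in~\cite{km}, where Kalfagianni and Rob McConkey prove \eqref{conj}, with no exceptional framings, for cables of adequate knots. Their proof rests on the explicit cabling formula. For general patterns, the preprint~\cite{jp} of Adri\'an Jim\'enez Pascual states a bound of about $\omega^2c(K)/2$ coming from the ordinary Jones polynomial.

\subsection{Plan of paper}
Section~\ref{states} gives a state sum for the coefficient in question and reduces its nonvanishing to two lemmas. The first is algebraic and is proved in section~\ref{tori}. The second is topological and is proved in section~\ref{surfaces}. In section~\ref{satellites} we rule out cancellation and prove Theorem~\ref{main}.

\section{States}
\label{states}

Write $\{k\}=q^{k/2}-q^{-k/2}$ and $[k]=\{k\}/\{1\}$. Put
$$\{k\}_m=\{k\}\{k-1\}\cdots\{k-m+1\},\qquad \{m\}!=\{m\}_m.$$
We use the Reshetikhin--Turaev invariants of $U_q(\mathfrak{sl}_2)$ as in~\cite{o}. The module $V_n$ has a basis $e_0,\ldots,e_n$ with
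$$He_k=(2k-n)e_k,\qquad Ee_k=[n-k]e_{k+1},\qquad Fe_k=[k]e_{k-1}.$$
The pivotal element is $q^{H/2}$, and the $R$-matrix and its inverse are
$$q^{H\otimes H/4}\sum_{m\geq0}q^{m(m-1)/4}\frac{\{1\}^{2m}}{\{m\}!}E^m\otimes F^m,$$
$$\sum_{m\geq0}(-1)^mq^{-m(m-1)/4}\frac{\{1\}^{2m}}{\{m\}!}(E^m\otimes F^m)\,q^{-H\otimes H/4}.$$
A positive twist acts on $V_n$ by $q^{n(n+2)/4}$.

We may assume $\omega\geq1$. Orient $P$ and cut the solid torus along a meridian disc which meets $P$ in $\omega$ points. This gives a tangle $T$ made of $\omega$ arcs. Draw it in a rectangle $\Delta$, with its ends perpendicular to the south and north sides. We arrange that the diagram is connected, that it contains a kink, and that at each crossing the two strands point northeast and northwest. We use the blackboard framing.

Coloring $T$ by $V_n$ gives an endomorphism $T_n$ of a tensor product $W_n$ of $\omega$ factors, each equal to $V_n$ or its dual. The vectors of weight $\omega n$ in $W_n$ form a line, on which $T_n$ acts by a scalar $\tau_n$. Note that $\tau_0=1$.

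\begin{theorem}\label{top}
The scalar $\tau_n$ is nonzero for infinitely many $n$.
\end{theorem}

This removes the first obstacle. To prove it we write $\tau_n$ as a sum over a lattice.

\begin{definition}
A labeling consists of an integer $n$, an integer $k_e$ for each edge $e$ of the diagram, and an integer $m_v$ for each crossing $v$, subject to these rules:
\begin{itemize}
\item Passing over at $v$ raises the edge label by $m_v$.
\item Passing under at $v$ lowers the edge label by $m_v$.
\item An edge meeting $\partial\Delta$ has label $n$ if it points north there, and label $0$ if it points south.
\end{itemize}
A state is a labeling with all $m_v\geq0$ and all $0\leq k_e\leq n$.
\end{definition}

The labelings form a lattice $\Lambda$. We regard $n$, $k_e$, $m_v$ and $x_e=k_e-n/2$ as linear forms on it, and let $\Lambda_0$ be the kernel of $n$. A labeling is just an integer flow on the diagram with prescribed values at the ends. Since the diagram is connected, $n:\Lambda\to\Z$ is onto.

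There are four half-edges at each crossing. Let $I$ be the set of all crossings and half-edges. To each $t\in I$ we attach a linear form $\ell_t$ and a sign $\delta_t$:
\begin{itemize}
\item For a crossing $v$, let $\ell_v=m_v$ and $\delta_v=-1$.
\item For a half-edge $t$ of the edge $e$, let $\ell_t=n-k_e$ if $t$ is part of the over strand, and $\ell_t=k_e$ if it is part of the under strand. Let $\delta_t=1$ if $t$ points into its crossing, and $\delta_t=-1$ otherwise.
\end{itemize}
The kink contributes both $k_e$ and $n-k_e$ for some $e$, so $\ell=(\ell_t):\Lambda\to\Z^I$ is injective.

Let $\epsilon_v$ be the sign of $v$. Let $x_v^o$ and $x_v^u$ be the averages of $x_e$ over the two over half-edges and over the two under half-edges at $v$. Let $2\pi\rho_e$ be the angle through which $e$ turns counterclockwise. Define
$$Q=\sum_v\epsilon_vx_v^ox_v^u,\qquad \rho=-\sum_e\rho_ex_e,\qquad g=q^{Q+\rho}\prod_v\epsilon_v^{m_v},$$
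and let $B(\lambda,\lambda')=Q(\lambda+\lambda')-Q(\lambda)-Q(\lambda')$.

\begin{lemma}\label{sum}
With the sum taken over the states $\lambda$ having the given value of $n$,
$$\tau_n=\sum_\lambda g(\lambda)\prod_{t\in I}\big(\{\ell_t(\lambda)\}!\big)^{\delta_t}.$$
\end{lemma}

Whether such a sum can vanish for all large $n$ is controlled by the following piecewise linear data.

\begin{definition}
A degeneration is a vector $\mu\in\Lambda_0\otimes\mathbb{R}$ together with numbers $\beta_t\geq0$, for $t\in I$, satisfying two conditions. First, $\beta_t\ell_t(\mu)=0$ for all $t$. Second, with $\gamma_t=\beta_t-|\ell_t(\mu)|/2$, there is a number $d$ such that
\begin{equation}\label{deg}
B(\mu,\cdot)+\sum_{t\in I}\delta_t\gamma_t\ell_t=d\cdot n
\end{equation}
as linear forms on $\Lambda$. We call $d$ the degree of the degeneration. Its index is
$$\iota=\rho(\mu)+\frac12\sum_{t\in I}(\delta_t\gamma_t+\beta_t).$$

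A degeneration $(\mu',\beta')$ is a part of $(\mu,\beta)$ if each pair $(\ell_t(\mu'),\beta'_t)$ is a nonnegative multiple of $(\ell_t(\mu),\beta_t)$, with a factor that may depend on $t$. A nonzero rational degeneration is minimal if all of its parts are multiples of it.
\end{definition}

\begin{lemma}\label{algebra}
If every minimal degeneration of positive degree has positive index, then $\tau_n\neq0$ for infinitely many $n$.
\end{lemma}

\begin{lemma}\label{topology}
Every minimal degeneration of positive degree has positive index.
\end{lemma}

Together these give Theorem~\ref{top}. Only Lemma~\ref{topology} uses the fact that $\omega$ is the wrapping number. Before proving Lemma~\ref{sum} we look at what happens without that fact.

\begin{example}
Let $T$ be a cap from the south side lying under a cup from the north side, so that there are two crossings and one bigon. Suppose both arcs run the same way along the bigon, and meet the positive crossing first. (No kink is needed here.) The labelings have $m_1=m$ and $m_2=n-m$. We find $Q=nm/2-n^2/4$, and $\rho$ is $-m/2$ plus a multiple of $n$. Up to a signed power of $q$,
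$$\tau_n=\{n\}!\sum_{m=0}^n(-1)^mq^{m(n-1)/2}\frac{\{n\}!}{\{m\}!\{n-m\}!},$$
which is zero for $n>0$ by the $q$-binomial theorem. Now take $\beta=0$, and let $\mu$ be the labeling with $n=0$ and $m=1$. This is a degeneration with
$$d=\tfrac12+\tfrac12=1,\qquad \iota=-\tfrac12+\tfrac12=0.$$
Under the construction of section~\ref{surfaces} it corresponds to the disc separating the cup from the cap.

If we change the second crossing to make a clasp, the only state has $m_1=n$ and $m_2=0$. Then $\tau_n$ is $\{n\}!$ up to a power of $q$.
\end{example}

\begin{proof}[Proof of Lemma~\ref{sum}]
The vector of weight $\omega n$ has $e_n$ on each end pointing north and $e_0^*$ on each end pointing south. At a crossing of either sign, $E$ acts on the over strand and $F$ on the under strand. So $\tau_n$ is a sum over states.

Suppose the over and under strands enter $v$ with labels $i$ and $j$, and write $m=m_v$. By the formulas above, the weight of $v$ is
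$$\epsilon_v^m\,q^{\epsilon_v(x^o_vx^u_v-m/4)+m(x_v^u-x_v^o)/2}\,\frac{\{n-i\}_m\{j\}_m}{\{m\}!}.$$
The fraction is the product of the five factors $(\{\ell_t\}!)^{\delta_t}$ at $v$. The exponent $m(x_v^u-x_v^o)/2$ is $-1/4$ times the total change of $x_e^2$ along the two strands. These exponents add up to zero, because $x_e^2=n^2/4$ at every end of $T$.

A cap traversed from left to right has weight $q^{x_e}$, a cup traversed from left to right has weight $q^{-x_e}$, and the other cups and caps have weight $1$. Multiply each cap by $q^{-x_e/2}$ and each cup by $q^{x_e/2}$. The product is unchanged, since labels are constant along southward stretches of $T$, and the two sides of $\Delta$ have equally many southward ends. Now each half turn has weight $q^{-x_e/2}$ or $q^{x_e/2}$, according to whether it is counterclockwise or clockwise.

This accounts for all of $q^\rho$ except the eighth turns which tilt the strands away from north just before a crossing and back just after it. At $v$ these contribute $q^{-\epsilon_vm/4}$, which is the remaining factor in the weight of $v$.
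\end{proof}

\section{Quantum Tori}
\label{tori}

In this section we prove Lemma~\ref{algebra}, by finding a recurrence which expresses $\tau_0$ in terms of arbitrarily late values $\tau_n$. The recurrence is free of the summation variables, like those of Wilf and Zeilberger~\cite{wz}. We locate the zeros of its first coefficient by a $q$-analogue of Kashiwara's argument in~\cite{ka} that the roots of a $b$-function are negative.

Since $\ell$ is injective, there is a linear map $\xi:\Lambda\to\mathbb{Q}^I$ with $\xi(\lambda)\cdot\ell(\lambda')=B(\lambda,\lambda')$. Fix an even integer $M$ which clears the denominators of the values of $\xi$, $Q$ and $\rho$, and let $\Bbbk=\mathbb{Q}(q^{1/M})$. Let $\T$ be the $\Bbbk$-algebra with invertible generators $z_t^{1/M}$ and $w_t$, for $t\in I$, which commute except that
$$w_tz_t^{1/M}=q^{1/M}z_t^{1/M}w_t.$$

Introduce a new indeterminate, written $q^{a/M}$. Put $a_t=a$ for half-edges and $a_t=0$ for crossings. Then $\T$ acts on functions from $\Z^I$ to $\Bbbk(q^{a/M})$. The generator $w_t$ replaces the argument $l_t$ by $l_t+1$, and $z_t$ multiplies by $q^{l_t+a_t}$. Define $G$ on $\Z$ by $G(0)=1$ and $G(l)=\{l+a\}G(l-1)$, and let $1/\{l\}!=0$ for $l<0$. Consider the function
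$$\Psi(l)=\prod_{\text{half-edges }t}G(l_t)^{\delta_t}\prod_{\text{crossings }v}\frac1{\{l_v\}!}.$$
Put $y_t=(qz_t)^{1/2}$ if $\delta_t=1$, and $y_t=z_t^{1/2}$ if $\delta_t=-1$. Then for every $t\in I$,
\begin{equation}\label{three}
(w_t^{\delta_t}-y_t+y_t^{-1})\Psi=0.
\end{equation}

For $\lambda\in\Lambda$ let $S_\lambda=g(\lambda)z^{\xi(\lambda)}w^{\ell(\lambda)}$. These satisfy $S_\lambda S_{\lambda'}=S_{\lambda+\lambda'}$. Call a monomial $z^\eta$ a parameter if $\eta\cdot\ell$ vanishes on $\Lambda_0$. The products $z^\eta S_\lambda$, with $z^\eta$ a parameter and $\lambda\in\Lambda_0$, form a basis of a commutative subalgebra $\R_0$. Sending all of them to $1$ defines a homomorphism $\ev:\R_0\to\Bbbk$. Choose $\lambda_1\in\Lambda$ with $n(\lambda_1)=1$, and put $L=S_{\lambda_1}$. Then $\R=\R_0[L]$ is a skew polynomial ring, and so it is Noetherian.

\begin{definition}
A weight is a linear function $\nu$ of the exponents of the monomials of $\T$ which vanishes on the monomials of $\R_0$ and has $\nu(L)\geq0$.

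A choice $\sigma$ selects one of the three monomials $w_t^{\delta_t}$, $y_t$, $y_t^{-1}$ for each $t$. Its cone $C_\sigma$ consists of the weights for which each selected monomial has the least weight of its three, with ties allowed. Let $\T_\sigma$ be the span of the monomials on which every $\nu\in C_\sigma$ is nonnegative.
\end{definition}

Each $C_\sigma$ is a rational polyhedral cone containing no line, and each $\T_\sigma$ is a subalgebra containing $\R$.

\begin{proof}[Proof of Lemma~\ref{algebra}]

Step 1: We show that for each $\sigma$ and each $p\geq1$ there is $b_\sigma\in\R_0$ with
$$\ev(b_\sigma)\neq0,\qquad b_\sigma\Psi\in L^p\T_\sigma\Psi.$$

Let $\nu$ be a rational generator of an extreme ray of $C_\sigma$ with $\nu(L)>0$. We scale $\nu$ by a sufficiently divisible positive integer, so that in particular it takes integer values. Let $\mathfrak{p}_j\subset\T_\sigma$ be the ideal spanned by the monomials of weight at least $j$. Dividing \eqref{three} on the left by the selected term gives
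$$\Psi=(X_t+X_t')\Psi,$$
where $X_t$ and $X_t'$ are scalar multiples of monomials of $\T_\sigma$. There are two cases.

In the first case, $X_t$ and $X'_t$ both have positive weight for some $t$. Then $\Psi\in\mathfrak{p}_1\Psi$.

In the second case, put $\alpha_t=\nu(z_t)$ and $\gamma_t=\nu(w_t^{\delta_t})$. For each $t$ the minimum of $\gamma_t$, $\alpha_t/2$, $-\alpha_t/2$ is attained at least twice. This says that $\gamma_t=\beta_t-|\alpha_t|/2$ with $\beta_t\geq0$ and $\alpha_t\beta_t=0$. Since $\nu$ vanishes on the parameters, $\alpha=\ell(\mu)$ for some $\mu$, which lies in $\Lambda_0$ after scaling. Also
$$\nu(S_\lambda)=B(\mu,\lambda)+\sum_t\delta_t\gamma_t\ell_t(\lambda),$$
and this vanishes on $\Lambda_0$. So $(\mu,\beta)$ is a degeneration of degree $\nu(L)>0$. A part of it defines a linear function $\nu'$ with $\nu\pm\varepsilon\nu'\in C_\sigma$ for small $\varepsilon$. As $\nu$ is extreme, the degeneration is minimal, and so $\iota>0$.

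By \eqref{deg}, the monomial $z^\eta$ with $\eta_t=-\xi(\mu)_t-\delta_t\gamma_t$ is a parameter. Put
$$Y=z^\eta S_\mu=g(\mu)\prod_tY_t,\qquad Y_t=z_t^{-\delta_t\gamma_t}w_t^{\alpha_t}.$$
Then $Y\in\R_0$ and $\ev(Y)=1$, and $YX=q^{\nu(X)}XY$ for every monomial $X$. We claim that
\begin{equation}\label{euler}
Y\Psi\equiv\pm q^\iota\Psi\pmod{\mathfrak{p}_1\Psi}.
\end{equation}

If $\alpha_t=\gamma_t=0$, then $Y_t=1$. Otherwise exactly one of $X_t$, $X'_t$ has weight zero, say $X_t$, and $X_t\Psi\equiv\Psi$. Both $X_t$ and $Y_t$ have weight zero and involve only $z_t$ and $w_t$. So after scaling $\nu$ we have $Y_t=\kappa_tX_t^{p_t}$, with $p_t\in\Z$ and $\kappa_t\in\Bbbk$. We can compute $\kappa_t$ on any nonzero function fixed by $X_t$.

If $\alpha_t=0$, then $X_t=y_t^{\pm2}$, and $\kappa_t=q^{(1+\delta_t)\beta_t/2}$. If $\alpha_t$ is nonzero with sign $s$, let $z_t$ act on functions of one integer $l$ by $q^l$. Then $X_t$ fixes the function $(-s)^lq^{-\delta_tsl(l+1)/4}$, and applying $Y_t$ to it gives $\kappa_t=\pm q^{\delta_t\gamma_t(\alpha_t+1)/2}$. In all cases
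$$\kappa_t=\pm q^{(\delta_t\gamma_t\alpha_t+\delta_t\gamma_t+\beta_t)/2}.$$
The $X_t$ commute and $Y$ lies in $\T_\sigma$, so
$$Y\Psi\equiv Y\prod_{p_t<0}X_t^{-p_t}\Psi=g(\mu)\prod_t\kappa_t\prod_{p_t>0}X_t^{p_t}\Psi\equiv g(\mu)\prod_t\kappa_t\,\Psi.$$
Evaluating \eqref{deg} at $\mu$ gives $2Q(\mu)+\sum_t\delta_t\gamma_t\alpha_t=0$. Hence $g(\mu)\prod_t\kappa_t=\pm q^\iota$, which proves \eqref{euler}.

Now let $\mathfrak{a}\subset\T_\sigma$ be any ideal spanned by monomials. For a monomial $X\in\mathfrak{a}$ of weight $j$, \eqref{euler} gives $(Y\mp q^{\iota+j})X\Psi\in X\mathfrak{p}_1\Psi$. Therefore
$$(Y\mp q^{\iota+j})(\mathfrak{a}\cap\mathfrak{p}_j)\Psi\subset(\mathfrak{a}\cap\mathfrak{p}_{j+1})\Psi.$$
For $j\geq0$ we have $\ev(Y\mp q^{\iota+j})=1\mp q^{\iota+j}\neq0$, because $\iota>0$. In the first case the same inclusion holds with $1$ in place of $Y\mp q^{\iota+j}$.

Starting from $\mathfrak{a}=\T_\sigma$, apply these factors for $0\leq j<p\nu(L)$, and do this in turn for each extreme ray with $\nu(L)>0$. Their product $b_\sigma$ carries $\Psi$ to a combination of terms $X\Psi$ with $\nu(X)\geq p\nu(L)$ on every extreme ray. Such monomials $X$ lie in $L^p\T_\sigma$.

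Step 2: We show that $\mathcal{H}=\bigcap_\sigma\T_\sigma\Psi$ is a finitely generated $\R$-module. This is Serre's finiteness argument~\cite{se}; compare~\cite{az} for the noncommutative setting.

Let $U_\sigma$ be the product of the monomials selected by $\sigma$. Let $\A$ be the graded skew polynomial ring over $\R$ in variables $\hat U_\sigma$ of degree one, which obey the same commutation rules with $\R$ and with each other as the $U_\sigma$ do. It is Noetherian. Inverting a product of the variables is an exact operation on graded modules. So each graded module has a \v{C}ech complex of finite length, and short exact sequences give long exact sequences.

The \v{C}ech complex of $\A$ itself splits according to the monomials in the $\hat U_\sigma$, exactly as for projective space. Hence each graded piece of its cohomology is finitely generated over $\R$. A finitely generated graded module is a quotient of a finitely generated free one by a finitely generated submodule. By descending induction on the cohomological degree, the same finiteness holds for all such modules.

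The cone $C_\sigma$ is cut out of the set of weights by the conditions $\nu(U_\sigma^{-1}U_{\sigma'})\geq0$. By Gordan's lemma, $\T_\sigma$ is generated by finitely many monomials as a left module over the ring generated by $\R$ and the $U_\sigma^{-1}U_{\sigma'}$. Let $\mathcal{G}$ be a finite set of monomials containing such generators for every $\sigma$.

Let $\A$ act on $\bigoplus_{i\in\Z}\T\Psi$, where $\hat U_\sigma$ applies $U_\sigma$ and raises $i$ by one. Let $\mathcal{N}$ be the submodule generated by $\mathcal{G}\Psi$, placed in degree zero. The degree zero part of $\mathcal{N}[\hat U_\sigma^{-1}]$ contains $\T_\sigma\Psi$. So $\mathcal{H}$ lies in the degree zero part of the zeroth \v{C}ech cohomology of $\mathcal{N}$, and it is finitely generated.

Step 3: The submodule $\mathcal{H}\cap\R[L^{-1}]\Psi$ is also finitely generated, so it lies in $L^{-p_0}\R\Psi$ for some $p_0$. Given $p>p_0$, let $b=\prod_\sigma b_\sigma$. By Step 1, $L^{-p}b\Psi\in\mathcal{H}$. Hence there is a finite relation
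\begin{equation}\label{rec}
b\Psi=\sum_{i\geq p-p_0}b_iL^i\Psi,\qquad b_i\in\R_0,\quad \ev(b)\neq0.
\end{equation}

For $\lambda\in\Lambda$, the value $\Psi(\ell(\lambda))$ is zero if some $m_v<0$. Otherwise it is the product of the fractions $\{n-i+a\}_{m}\{j+a\}_{m}/\{m\}!$ over the crossings, in the notation of the proof of Lemma~\ref{sum}. So we may set $a=0$. Suppose $n\geq0$ and the labels along some arc of $T$ leave the interval $[0,n]$. Then the fraction vanishes at the first crossing where they do. Thus only states survive.

For $h\in\R\Psi$ we can therefore form the finite sum
$$\Theta(h)=\sum_{\lambda\in\Lambda_0}g(\lambda)\,h(\ell(\lambda))\big|_{a=0}.$$
Since $g(\lambda+\lambda')=g(\lambda)g(\lambda')q^{B(\lambda,\lambda')}$, applying $S_{\lambda'}$ to $h$ translates the summand by $\lambda'$. It follows that $\Theta(b'h)=\ev(b')\Theta(h)$ for $b'\in\R_0$, and that $\Theta(L^i\Psi)=\tau_i$. Applying $\Theta$ to \eqref{rec} gives
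$$0\neq\ev(b)\tau_0=\sum_{i\geq p-p_0}\ev(b_i)\tau_i.$$
So some $\tau_i$ with $i\geq p-p_0$ is nonzero, and $p$ was arbitrary.
\end{proof}

\section{Surfaces}
\label{surfaces}

In this section we prove Lemma~\ref{topology} by turning a degeneration into an embedded surface. That the factorials in the $R$-matrix correspond to tetrahedra at the crossings is an idea of Dylan Thurston~\cite{t}, developed for the colored Jones polynomial in~\cite{cm}. That exponents of $q$ should record Euler characteristics is familiar from the strong slope conjecture~\cite{kt} and from the 3D index~\cite{ghhr}.

\begin{proof}[Proof of Lemma~\ref{topology}]

Step 1: We first rewrite \eqref{deg} as a system of local equations. Let $\mu\in\Lambda_0\otimes\mathbb{R}$, and put $\mu_e=k_e(\mu)$ and $\mu_v=m_v(\mu)$. The flow $\mu_e$ vanishes on the edges meeting $\partial\Delta$. So there are numbers $r_R$ on the regions of the diagram such that
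$$r_{\text{left}}-r_{\text{right}}=2\mu_e$$
across each edge, and all regions meeting $\partial\Delta$ have the same value $r_0$. Let $s_e$ be the sum of the two values beside $e$, and $s_v$ the sum of the four values around $v$.

Given numbers $u_v$ and $b_v$ for each crossing, define for a half-edge $t$ of $e$ at $v$
$$D_t=\begin{cases}u_v-s_e/4+\gamma_t&\text{if $t$ is over,}\\ s_e/4-b_v-\gamma_t&\text{if $t$ is under.}\end{cases}$$
At a positive crossing the over strand passes from the left of the under strand to its right, and the under strand passes from the right of the over strand to its left. At a negative crossing both are reversed. Hence
$$\frac{s_v}8-\frac{s_e}4=\begin{cases}-\delta_t\epsilon_vx_v^u(\mu)/2&\text{if $t$ is over,}\\ \phantom{-}\delta_t\epsilon_vx_v^o(\mu)/2&\text{if $t$ is under.}\end{cases}$$
Write $\sum'$ for a sum over half-edges, and $e(t)$ for the edge containing $t$. Using the last formula and $\ell_t=n/2\mp x_{e(t)}$, the left side of \eqref{deg} becomes
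$$\frac n2{\sum}'\delta_t\gamma_t-{\sum}'\delta_tD_tx_{e(t)}+\sum_v\Big(\frac{s_v}4-u_v-b_v-\gamma_v\Big)m_v.$$

Changing $u_v$ or $b_v$ adds to this expression a multiple of the rule for passing over or under at $v$. These rules, together with the vanishing of $n$ and of the end labels, define $\Lambda_0$. So the expression vanishes on $\Lambda_0$ if and only if $u_v$ and $b_v$ can be chosen with
\begin{equation}\label{local}
u_v+b_v=s_v/4-\gamma_v,\qquad D_t=D_{t'},
\end{equation}
for every crossing $v$ and every interior edge with half-edges $t,t'$.

The terms $|\mu_e|$ cancel in $\sum'\delta_t\gamma_t$. So when \eqref{local} holds,
\begin{equation}\label{di}
\begin{split}
2d&={\sum}'\delta_t\beta_t+\sum_{\text{north}}D_t-\sum_{\text{south}}D_t,\\
\iota&=\rho(\mu)+\frac14\sum_v|\mu_v|+\sum_{\delta_t=1}\beta_t.
\end{split}
\end{equation}
Here ``north'' and ``south'' refer to the half-edges whose edges meet that side of $\Delta$.

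Step 2: Now we build a surface $F$ from a rational degeneration. Scale it so that all the numbers above are integers. Adding $2$ to every $r_R$ and $1$ to every $u_v$ and $b_v$ preserves \eqref{local}. After doing this often enough, all the counts below are nonnegative.

The tangle lies in the ball $\Delta\times[0,1]$, and the words above and below refer to the second coordinate. Divide $\Delta$ into a square around each crossing, a band along each edge, and a disc in each region. Over the disc in $R$ take $r_R$ horizontal sheets.

Over the band along $e$ take the product of an interval with $s_e/2$ disjoint arcs in the vertical cross-section. Of these, $|\mu_e|$ are nested hooks, which start on the side with more sheets, go around the strand, and return. The others run from side to side, above or below the strand and its hooks. Suppose the vertical line through the strand meets the arcs $u$ times above it and $b$ times below it. Then $u+b=s_e/2+|\mu_e|$, and we call $(u-b)/2$ the depth of the strand.

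Next to a crossing $v$, place an over half-edge so that $u=u_v$, and an under half-edge so that $b=b_v$. The depth is then $D_t-\beta_t$ or $D_t+\beta_t$ respectively. Moving away from $v$, let an over half-edge sink through $\beta_t$ sheets, and let an under half-edge rise through $\beta_t$ sheets. This is possible because there are no hooks when $\beta_t\neq0$. The depth becomes $D_t$, so by \eqref{local} the two halves of each interior edge match.

At $\partial\Delta$, let each north end sink through the $r_0/2-D_t$ sheets below it, and let each south end rise through the $r_0/2+D_t$ sheets above it.

It remains to fill in the cube over a crossing $v$. Cut from it a thin vertical slab containing the over strand and everything above that strand, and put $u_v$ horizontal strips in the slab, above the strand. In the same way put $b_v$ strips in a slab below the under strand.

What is left of the cube is a ball, whose boundary is a tetrahedron with thickened vertices and two thickened edges. The vertices are the two halves of the top of the cube and the two halves of the bottom. The edges are the four vertical edges of the cube and the two slits. The arcs and strips already chosen trace a normal curve system on this tetrahedron. Its total weights on the three pairs of opposite edges are $A$, $A'$ and $2u_v+2b_v$, where $A$ and $A'$ are the sums of $r_R$ over opposite corners at $v$. We have $|A-A'|=2|\mu_v|$, and \eqref{local} says
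$$2u_v+2b_v=\max(A,A')-2\beta_v.$$
Since $\beta_v\mu_v=0$, the largest of the three weights occurs at least twice. This is the standard condition for a normal curve system to consist of triangles and parallel quadrilaterals. The number of curves is then the average of the largest and smallest weights. Cap them off with disjoint discs. Counting discs and strips, the surface in the cube has Euler characteristic
$$\tfrac12\min(A,A')=s_v/4-|\mu_v|/2.$$

This completes a properly embedded surface $F$ transverse to $T$. Its boundary is $r_0$ horizontal circles, each passing above the row of north ends and below the row of south ends. In the complement of the ends, each circle is isotopic to a meridian of the solid torus.

Step 3: We compute $d$ and $\iota$ from $F$. Call a point of $F\cap T$ negative if it is one of the $\beta_t$ points on a half-edge with $\delta_t=1$, and positive otherwise. Let $p_-$ and $p_+$ count these points.

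Write $c_R$ for the number of corners of an interior region $R$. Adding up cubes, interior bands and interior regions gives
\begin{align*}
\chi(F)&=\sum_v\Big(\frac{s_v}4-\frac{|\mu_v|}2\Big)-\sum_e\frac{s_e}2+\sum_Rr_R\\
&=r_0+\sum_R(r_R-r_0)\Big(1-\frac{c_R}4\Big)-\frac12\sum_v|\mu_v|.
\end{align*}
The corners of $R$ are right angles, so its edges, traversed counterclockwise, turn through $2\pi(1-c_R/4)$. Thus the sum over $R$ in the last line is $-2\rho(\mu)$. Now \eqref{di} reads
\begin{equation}\label{chi}
2d=\omega r_0-p_++p_-,\qquad 2\iota=r_0-\chi(F)+2p_-.
\end{equation}

Step 4: Suppose the degeneration is minimal and $d>0$. Each component of $F$ has its own numbers $r_R$, $u_v$, $b_v$, and its own numbers $\beta_t$ of intersections with the half-edges. At each crossing it uses some of the triangles and some of the quadrilaterals, and we let $\beta_v$ count its quadrilaterals which miss both slits. These numbers again satisfy \eqref{local}. So the component defines a degeneration, for which \eqref{chi} holds.

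The hooks, intersection points and quadrilaterals of the component are among those of $F$. Hence its degeneration is a part of the original one, and these parts add up to the original. By minimality, some component defines a positive multiple of it. We may therefore assume that $F$ is connected. It lies in a ball, so it is orientable, and \eqref{chi} gives
$$\iota=r_0-1+\operatorname{genus}(F)+p_-.$$

If $r_0=0$, then $F$ is closed and meets each arc of $T$ an even number of times. Since $p_--p_+=2d>0$, we get $p_-\geq2$ and $\iota>0$.

If $r_0\geq1$, then $\iota>0$ unless $F$ is a disc with $p_-=0$. In that case $F$ gives a meridian disc meeting $P$ in $p_+=\omega-2d<\omega$ points, which contradicts the definition of $\omega$.
\end{proof}

\section{Satellites: Proof of Theorem 1}
\label{satellites}

Write $J_k(K,f)$ for the unnormalized invariant of $K$ with framing $f$ and color $V_k$. Write $\deg_+$ and $\deg_-$ for the highest and lowest exponents of $q$. We use two standard consequences of the Kauffman bracket expansion of parallel cables; see \cite[Chapter 5]{li} and~\cite{le}.

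First, if $K$ is adequate, there are constants $\lambda_\pm$ such that for all $k\geq0$
\begin{equation}\label{adequate}
\deg_\pm J_k(K,f)=\frac{\sigma_\pm}4k^2+\lambda_\pm k,\qquad \sigma_\pm=f\pm2c_\mp(K).
\end{equation}

Second, let $S\cup X$ be a fixed framed link, where $S$ is a knot with framing $\phi$, and let $D$ be any diagram of $S$. Color $S$ by $V_n$ and $X$ by $V_1$. Then every exponent of $q$ in the invariant lies between
\begin{equation}\label{bound}
\frac{\phi-2c_+(D)}4n^2-O(n)\quad\text{and}\quad\frac{\phi+2c_-(D)}4n^2+O(n).
\end{equation}
Indeed, $D$ extends to a diagram of $S\cup X$. Replacing $S$ by at most $n$ blackboard parallels gives at most $c(D)n^2+O(n)$ crossings, and the two extreme Kauffman states have $O(n)$ circles.

We apply this to $S=P(K,f)$, taking for $X$ a bounded number $j$ of meridians of the companion torus. These cost nothing in the quadratic term of \eqref{bound}, and we will use them to break ties between leading terms.

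Let $t_{n,i}$ be the trace of $T_n$ on the subspace of $W_n$ of weight $\omega n-2i$, and put $a_{n,i}=t_{n,i}-t_{n,i-1}$. Throughout, $k$ will stand for $\omega n-2i$. When $k\geq0$, the number $a_{n,i}$ is the trace of $T_n$ on the multiplicity space of $V_k$. In particular $a_{n,0}=\tau_n$. Decomposing $W_n$, we see that the invariant of $S$ together with $j$ meridians is
$$Z_{n,j}=\sum_{0\leq i\leq\omega n/2}a_{n,i}\,J_k(K,f)\big(q^{(k+1)/2}+q^{-(k+1)/2}\big)^j.$$

The trace $t_{n,i}$ is a finite multiple sum of products of $R$-matrix entries and monomials. By the results of Garoufalidis and L\^e in~\cite{gl1} and~\cite{gl2}, such a sum is a $q$-holonomic function of $(n,i)$, and a $q$-holonomic function satisfies a nontrivial recurrence in each variable separately. So there is a relation
\begin{equation}\label{holo}
\sum_{h}\kappa_h\,q^{\alpha_hn+\beta_hi}\,a_{n,i+s_h}=0\qquad(n\geq0,\ i\in\Z).
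\end{equation}
Here $h$ runs over a finite nonempty set, the $\kappa_h$ are nonzero Laurent polynomials in $q^{1/4}$, and the triples $(\alpha_h,\beta_h,s_h)\in\mathbb{Q}^2\times\Z$ are distinct. This relation depends only on $P$.

Let $\mathcal{E}$ be the set of nonzero differences $(\alpha,\beta,s)$ of these triples, and let $s_0$ be an upper bound for the $|s|$. Choose an integer $N$ which is at least $2s_0|\mathcal{E}|$ and at least every $|\beta|$.

\begin{lemma}\label{ties}
Suppose $K$ is adequate and $|\sigma_+|>N$. There is a number $j_0$ such that for every large $n$ with $\tau_n\neq0$, some $0\leq j<j_0$ has $Z_{n,j}\neq0$ and
$$\deg_+Z_{n,j}\geq\deg_+\tau_n+\deg_+J_{\omega n}(K,f).$$
If $|\sigma_-|>N$, the same holds for $\deg_-$ with the inequality reversed.
\end{lemma}

\begin{proof}
The second statement is proved like the first, with $q^{-1}$ in place of $q$. Write $\sigma$, $\lambda$ and $\deg$ for $\sigma_+$, $\lambda_+$ and $\deg_+$, and let $\deg0=-\infty$. In this proof $O(1)$ may depend on $P$, $K$ and $f$, but not on $n$, $i$, $j$ or $j_0$.

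The $i$-th term of $Z_{n,j}$ has degree $\deg a_{n,i}+\psi_j(i)$, where
$$\psi_j(i)=\frac\sigma4k^2+\lambda k+\frac{j(k+1)}2.$$
Call $i$ a peak for $j$ if this degree is maximal. If some $j$ has only one peak, then the degree of $Z_{n,j}$ is at least that of the term $i=0$, and we are done.

Suppose instead that each $j<j_0$ has at least two peaks. If $j<j'$, every peak for $j'$ is less than or equal to every peak for $j$, as one sees by adding the two defining inequalities. So the smallest peak strictly decreases with $j$, and there are at least $j_0$ different peaks in all. We will use \eqref{holo} to show that there are fewer.

Let $i$ be a peak for $j$ with $k\geq2s_0$, and put $\theta=\sigma k+j$. Since
$$\psi_j(i)-\psi_j(i+s)=s\theta-\sigma s^2+2\lambda s,$$
we have $\deg a_{n,i+s}\leq\deg a_{n,i}+s\theta+O(1)$ for $|s|\leq s_0$. Choose $h$ to maximize
$$E_h=\alpha_hn+\beta_hi+s_h\theta,$$
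and apply \eqref{holo} at $i-s_h$. The term $h$ is a nonzero multiple of $a_{n,i}$. The degree of any other term $h'$ exceeds the degree of this one by at most $E_{h'}-E_h+O(1)$. The terms add up to zero, so $E_h-E_{h'}=O(1)$ for some $h'\neq h$. That is, for some $(\alpha,\beta,s)\in\mathcal{E}$,
$$(\alpha+s\sigma\omega)n+(\beta-2s\sigma)i+sj=O(1).$$

Fix a large $n$, and let $j$ range over $0\leq j<j_0$. A triple with $s=\beta=0$ has $\alpha\neq0$, and allows no value of $i$. A triple with $s=0$ and $\beta\neq0$ allows $O(1)$ values. A triple with $s\neq0$ has $|\beta-2s\sigma|\geq|\sigma|$, and allows at most $s_0j_0/|\sigma|+O(1)$ values. There are also $O(1)$ indices with $k<2s_0$. So the number of peaks is at most
$$\frac{s_0|\mathcal{E}|}{|\sigma|}\,j_0+O(1)\leq\frac{j_0}2+O(1).$$
This is less than $j_0$ when $j_0$ is large enough.
\end{proof}

Now let $D$ be a diagram of $S$ with $c(S)$ crossings, and let $\phi$ be the framing which $S$ inherits from $T$ and $f$. By Theorem~\ref{top} we can let $n$ tend to infinity through values with $\tau_n\neq0$. Only finitely many links occur in Lemma~\ref{ties}, so \eqref{bound} applies to all of them with the same error term. Combining the lemma with \eqref{adequate} and \eqref{bound}, we get
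\begin{align}
\deg_+\tau_n+\frac{\sigma_+}4\omega^2n^2&\leq\frac{\phi+2c_-(D)}4n^2+O(n)&&\text{if }|\sigma_+|>N,\label{plus}\\
\deg_-\tau_n+\frac{\sigma_-}4\omega^2n^2&\geq\frac{\phi-2c_+(D)}4n^2-O(n)&&\text{if }|\sigma_-|>N.\label{minus}
\end{align}

Suppose $f$ differs by more than $N$ from both $2c_+(K)$ and $-2c_-(K)$. Then both inequalities hold. We subtract them, and use $\deg_+\tau_n\geq\deg_-\tau_n$ and $\sigma_+-\sigma_-=2c(K)$. This gives
$$\frac{\omega^2c(K)}2n^2\leq\frac{c(D)}2n^2+O(n),$$
so $c(S)\geq\omega^2c(K)$. This is the first statement of Theorem~\ref{main}.

Finally let $f=0$, so that $\sigma_\pm=\pm2c_\mp(K)$ and $\phi$ depends only on $T$. By Lemma~\ref{sum}, $|\deg_\pm\tau_n|\leq C_0n^2$ for $n\geq1$, where $C_0$ depends only on $T$. If $2c_-(K)>N$, then \eqref{plus} gives
$$c_-(D)\geq\omega^2c_-(K)-2C_0-|\phi|/2.$$
If $2c_-(K)\leq N$, then $c_-(D)\geq0\geq\omega^2c_-(K)-\omega^2N/2$. The same two estimates hold for $c_+$, using \eqref{minus}. Adding them gives
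$$c(P(K,0))\geq\omega^2c(K)-C,\qquad C=4C_0+|\phi|+\omega^2N,$$
which completes the proof. \qed

\end{document}
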